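# Subsystem fidelity in two-dimensional conformal field theories: all orders, error bounds and exact results

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the short-interval expansion of subsystem fidelity in two-dimensional conformal field theories (2D CFTs) to all orders, without the replica trick. We prove a remainder bound independent of the dimension of the Hilbert space, which shows that the series is asymptotic to the true fidelity. We evaluate the contribution of three arbitrary quasiprimary operators in closed form, and the known cubic coefficients follow as special cases. In the free boson theory we obtain the exact fidelity, at any interval length, between any two members of a complete basis of energy eigenstates. In the free fermion theory we obtain it for the pairs of primary states that had remained unsolved, and show that the short-interval series can diverge. For holographic CFTs we find the quartic contribution of a generalized free field of any dimension.

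## 1 Introduction

How well two states can be told apart by measurements in a small region is a basic question in the study of thermalization and of black hole microstates. A standard measure is the fidelity of the reduced density matrices (RDMs),
$$
F(\rho,\sigma)=\operatorname{tr}\sqrt{\sqrt\rho\,\sigma\sqrt\rho}. \tag{1.1}
$$
It equals the sum of the square roots of the eigenvalues of $\rho\sigma$ [1].

For one interval in a 2D CFT, exact results are known for some pairs of low-lying primary states [2,3] and for two thermal states on the line [4]. For general states one expands in the interval length $\ell$. The leading term is quadratic in the one-point functions [5,6]. Sui, Wang and Zhang [6] organized the higher terms using twist operators. They obtained the contributions $\mathcal{XXX}$ and $T\mathcal{XX}$ for a quasiprimary operator $\mathcal X$, and two quartic terms in free theories. Wang and Zhang [7] added $TTTT$, and $\mathcal{XXY}$ in the case $\Delta_{\mathcal Y}=2\Delta_{\mathcal X}$.

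This approach leaves several questions open. Each operator combination needs its own continuation in the replica number, and the cubic continuations in [6] were inferred from tables of values. There is no estimate of the truncation error. Even in free theories, the fidelities called case III in [6] are known only to order $\ell^4$.

We address these questions with four results.

1. Formula (2.10) gives the contribution of any number of arbitrary operators, and (2.11) bounds the remainder at every order.
2. Formulas (2.16) and (2.17) give the complete cubic term, for all dimensions and spins.
3. Formula (3.9) gives the exact fidelity for a complete basis of free boson eigenstates. All case III fidelities of [6] are given in closed form in (3.12), (4.3) and (4.4).
4. Formula (5.2) gives the quartic term for a generalized free field of arbitrary dimension.

Expanding a resolvent along modular flow is a known technique for modular Hamiltonians and relative entropies [8,9]. Jia [10] combined it with a sewing expansion of the RDM to compute mutual information as a formal series. We adapt these ideas to the fidelity. We know of no earlier bound of the type (2.11).

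The expansion formula and its remainder bound are proved for general density matrices. Their application to CFT, and the free field calculations, use the standard Euclidean path integral and its sewing property.

Section 2 develops the general method. Sections 3, 4 and 5 treat the free boson, the free fermion and holographic CFTs, and section 6 concludes. Appendix A proves the remainder bound, and appendix B collects integrals and limits.

## 2 General method

We first write both RDMs as perturbations of the vacuum RDM. We then expand the fidelity, bound the error, and evaluate the quadratic and cubic terms.

### 2.1 Reduced density matrices

Consider a unitary CFT with a unique vacuum and a discrete spectrum. Let $A=[-\ell/2,\ell/2]$ lie on the real axis of the coordinate $w$. The states $\rho,\sigma$ are stationary and translationally invariant. They are prepared by path integrals in which a disk $|w|<r_0$ is flat and free of insertions. Examples are energy-momentum eigenstates on a circle of length $L$, with $r_0=L/2$, and thermal states, with $r_0=\min(L,\beta)/2$.

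Let $\omega$ be the RDM of the vacuum on the infinite line. We regulate by removing small disks around the endpoints of $A$ [11]. All RDMs then act on one Hilbert space, and $\omega$ has no zero eigenvalue. When the cutoff is removed, traces in which the powers of $\omega$ add up to one become vacuum correlators on the plane.

We use an orthogonal basis of real bosonic quasiprimary operators $\mathcal X$, with dimensions $\Delta_{\mathcal X}$, spins $s_{\mathcal X}$, two-point normalizations $\alpha_{\mathcal X}$ and structure constants $C_{\mathcal{XYZ}}$ as in [6]. Define
$$
\hat{\mathcal X}=\frac{i^{s_{\mathcal X}}}{\sqrt{\alpha_{\mathcal X}}}\Big(\frac\ell4\Big)^{\Delta_{\mathcal X}}\mathcal X(0),\qquad
\hat C_{\mathcal{XYZ}}=\frac{C_{\mathcal{XYZ}}}{\sqrt{\alpha_{\mathcal X}\alpha_{\mathcal Y}\alpha_{\mathcal Z}}}. \tag{2.1}
$$
The operator $\omega^z$ implements the Möbius rotation by the angle $2\pi z$ about the endpoints of $A$. This rotation moves $w=0$ to $w=\frac{i\ell}{2}\tan\pi z$, with derivative $\sec^2\pi z$. The two- and three-point functions on the plane therefore give
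$$
\operatorname{tr}(\hat{\mathcal X}\omega^z\hat{\mathcal Y}\omega^{1-z})=\frac{\delta_{\mathcal{XY}}}{(2\sin\pi z)^{2\Delta_{\mathcal X}}}, \tag{2.2}
$$
$$
\operatorname{tr}(\hat{\mathcal X}_1\omega^{z_3}\hat{\mathcal X}_2\omega^{z_1}\hat{\mathcal X}_3\omega^{z_2})=\frac{\hat C_{\mathcal X_1\mathcal X_2\mathcal X_3}}{\prod_{j=1}^3(2\sin\pi z_j)^{\gamma_j}}. \tag{2.3}
$$
Here $z_1+z_2+z_3=1$, $\gamma_j=D-2\Delta_j$ and $D=\Delta_1+\Delta_2+\Delta_3$.

The path integral outside the disk prepares a state on the circle $|w|=r_0$, which we expand in local operators at $w=\infty$. The rotation by $\pi$ is the map $w\to\ell^2/4w$, and it brings these operators to the origin. As in [10], this gives
$$
\rho_A=\omega^{1/2}(1+a)\,\omega^{1/2},\qquad \sigma_A=\omega^{1/2}(1+b)\,\omega^{1/2}, \tag{2.4}
$$
where $a$ and $b$ are insertions supported in $|w|\le\ell^2/4r_0$.

Their coefficients are fixed by matching one-point functions, using (2.2) at $z=\frac12$. Derivative operators have vanishing expectation values and are orthogonal to quasiprimaries in this pairing, so they do not appear. Up to terms that vanish with the cutoff,
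$$
a=\sum_{\mathcal X\ne1}a_{\mathcal X}\hat{\mathcal X},\qquad a_{\mathcal X}=\frac{i^{s_{\mathcal X}}\ell^{\Delta_{\mathcal X}}\langle\mathcal X\rangle_\rho}{\sqrt{\alpha_{\mathcal X}}}, \tag{2.5}
$$
and likewise for $b$ and $\sigma$. We abbreviate
$$
\Sigma_{\mathcal X}=a_{\mathcal X}+b_{\mathcal X},\qquad \delta_{\mathcal X}=a_{\mathcal X}-b_{\mathcal X}. \tag{2.6}
$$

### 2.2 Expansion to all orders

We now find the term $F_k$ of degree $k$ in $(a,b)$. For this derivation, let $\omega>0$ be a finite matrix and let $a,b$ be small Hermitian matrices. The next subsection removes both restrictions.

The identity $\sqrt m=\frac1\pi\int_0^\infty\log(1+m/\xi^2)\,d\xi$ gives
$$
F=\frac1\pi\int_0^\infty d\xi\,\log\det\big[1+\xi^{-2}(1+a)\,\omega\,(1+b)\,\omega\big]. \tag{2.7}
$$
On the direct sum of two copies of the Hilbert space, let $V=\operatorname{diag}(a,b)$ and let $W$ exchange the copies. The determinant in (2.7) equals
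$$
\det[1+i(1+V)\omega W/\xi]=\det(1+\omega^2/\xi^2)\,\det(1+VG),\qquad G=\frac{i\omega W}{\xi+i\omega W}.
$$
Since $\|G\|\le\min(1,\|\omega\|/\xi)$, we may expand the logarithm and integrate term by term. This gives $F_0+F_1=\frac12\operatorname{tr}(\rho_A+\sigma_A)=1$ and
$$
F_k=\frac{(-1)^{k-1}}{\pi k}\int_0^\infty d\xi\,\operatorname{tr}(VG)^k. \tag{2.8}
$$

Next we diagonalize $W$, whose eigenvalues are $e=\pm1$. The blocks of $V$ and $G$ become
$$
v_{ee'}=\frac{a+ee'b}{2},\qquad
G_e=\int\frac{dz}{2\pi i}\,\frac{\pi\exp(i\pi ez/2)}{\sin\pi z}\Big(\frac\omega\xi\Big)^z, \tag{2.9}
$$
where the contour is a vertical line in $0<\operatorname{Re}z<1$. We insert (2.9) for the first $k-1$ factors of $G$ in (2.8). The remaining $\xi$ integral is
$$
\int_0^\infty d\xi\,\xi^{z_k-1}G_e=\frac{\pi\exp(i\pi ez_k/2)}{\sin\pi z_k}\,\omega^{z_k},\qquad z_k=1-\sum_{j<k}z_j .
$$
Averaging over the reversal of all signs, we obtain for every $k\ge2$
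$$
\boxed{F_k=\frac{(-\pi)^{k-1}}{k}\sum_{e_1,\dots,e_k=\pm1}\int\prod_{j=1}^{k-1}\frac{dz_j}{2\pi i}\,
\frac{\cos\big(\frac\pi2\sum_{j=1}^ke_jz_j\big)}{\prod_{j=1}^k\sin\pi z_j}\,
\operatorname{tr}\big(v_{e_ke_1}\omega^{z_1}v_{e_1e_2}\omega^{z_2}\cdots v_{e_{k-1}e_k}\omega^{z_k}\big)} \tag{2.10}
$$
with $\operatorname{Re}z_j=1/k$.

The kernel decays exponentially, and the operators never collide on these contours. Substituting (2.5) expresses the contribution of any $\mathcal X_1\cdots\mathcal X_k$ as a convergent integral of a vacuum $k$-point function. The cosine vanishes when all signs agree, so every term contains at least two factors of $a-b$.

### 2.3 Validity range

In a CFT, $a$ and $b$ are unbounded however short the interval is. We measure their size with the weighted Schatten norms [12]
$$
\|a\|_{p,\omega}=\big\|\omega^{\frac1{2p}}a\,\omega^{\frac1{2p}}\big\|_p,\qquad \eta_p=\max\big(\|a\|_{p,\omega},\|b\|_{p,\omega}\big).
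$$
Appendix A proves the following statement. For any density matrices of the form (2.4) on a separable Hilbert space, and any $k\ge2$ with $\eta_{2k}<\infty$,
$$
\boxed{\Big|F(\rho_A,\sigma_A)-1-\sum_{j=2}^{k-1}F_j\Big|\le2\,(k\,\eta_{2k})^k.} \tag{2.11}
$$
The constant does not depend on $\omega$, so the bound survives the removal of the cutoff.

The norm on the right is itself a correlator on a single sheet, as for sandwiched Rényi divergences [2,13]:
$$
\|a\|_{2k,\omega}^{2k}=\operatorname{tr}\big[(a\,\omega^{1/2k})^{2k}\big]. \tag{2.12}
$$
It contains $2k$ copies of the disk $|w|\le\ell^2/4r_0$, spaced by the modular angle $\pi/k$. Each copy subtends the angle $4\arctan(\ell/2r_0)$. The copies are therefore disjoint when
$$
\ell<2r_0\tan\frac{\pi}{4k}. \tag{2.13}
$$
In this range (2.12) is finite, and inserting (2.5) gives its convergent sewing expansion.

Let $\Delta_*$ be the smallest dimension of a non-identity operator with a nonzero expectation value in either state. The expansion of (2.12) starts at order $\ell^{2k\Delta_*}$ or higher. Hence $\eta_{2k}=O(\ell^{\Delta_*})$, and
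$$
F(\rho_A,\sigma_A)=1+\sum_{j=2}^{k-1}F_j+O(\ell^{k\Delta_*}). \tag{2.14}
$$

To reach accuracy $o(\ell^N)$, choose $k>N/\Delta_*$ and drop from (2.5) all operators with $\Delta_{\mathcal X}>N$. By the same argument, the dropped part has weighted norms $o(\ell^N)$. By the estimate leading to (A.1), it changes each $F_j$ by $o(\ell^N)$. Thus the short-interval series is asymptotic to the fidelity to all orders. Section 4.2 shows that it need not converge.

### 2.4 Universal contributions from $\mathcal{XX}$

For $k=2$ only $e_1=-e_2$ contributes, and the cosine equals $\sin\pi z_1$. With $z_1=\frac12+is$, (2.2) gives
$$
F_2=-\sum_{\mathcal X}\kappa_{\Delta_{\mathcal X}}\delta_{\mathcal X}^2,\qquad
\kappa_\Delta=\frac14\int_{-\infty}^\infty\frac{ds}{(2\cosh\pi s)^{2\Delta+1}}=\frac{\Gamma(\Delta+\frac12)}{2^{2\Delta+3}\sqrt\pi\,\Gamma(\Delta+1)}. \tag{2.15}
$$
This is the known quadratic term.

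### 2.5 Universal contributions from $\mathcal{XYZ}$

For $k=3$ there are six nonconstant sign patterns, and by cyclicity they contribute equally. Each contains one factor $(a+b)/2$ and two factors $(a-b)/2$. If $z_1$ labels the power of $\omega$ between the latter two, the cosine equals $\sin\pi z_1$. Therefore
$$
F_3=\frac{\pi^2}{4}\int\frac{dz_1dz_2}{(2\pi i)^2}\,
\frac{\operatorname{tr}[(a+b)\,\omega^{z_3}(a-b)\,\omega^{z_1}(a-b)\,\omega^{z_2}]}{\sin\pi z_2\,\sin\pi z_3}.
$$
After inserting (2.3), each triple of operators multiplies $\pi^2M(\gamma_1,\gamma_2+1,\gamma_3+1)$, where the integral $M$ is evaluated in (B.3). We obtain
$$
F_3=\sum_{\mathcal X,\mathcal Y,\mathcal Z}\hat C_{\mathcal{XYZ}}\,B(\Delta_{\mathcal X};\Delta_{\mathcal Y},\Delta_{\mathcal Z})\,\Sigma_{\mathcal X}\,\delta_{\mathcal Y}\,\delta_{\mathcal Z}, \tag{2.16}
$$
where the sum runs over ordered triples and
$$
\boxed{B(\Delta_1;\Delta_2,\Delta_3)=\frac{\Gamma(\Delta_1+1)\,\Gamma(\Delta_2+\frac12)\,\Gamma(\Delta_3+\frac12)}
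{2^{D+4}\sqrt\pi\;\Gamma(\frac D2+1)\,\Gamma(\frac{\gamma_1+1}2)\,\Gamma(\frac{\gamma_2}2+1)\,\Gamma(\frac{\gamma_3}2+1)}.} \tag{2.17}
$$
Triples of odd total spin cancel, because their structure constants are antisymmetric. By (2.14), formulas (2.15)–(2.17) give explicitly every term below order $\ell^{4\Delta_*}$.

The known cubic terms correspond to the special values
$$
\begin{aligned}
&B(\Delta;\Delta,\Delta)=\frac{\Gamma(\Delta+\frac12)^2}{2^{2\Delta+4}\pi\,\Gamma(\frac\Delta2+1)\Gamma(\frac{3\Delta}2+1)},\\
&B(2;\Delta,\Delta)=\frac{(2\Delta-1)\kappa_\Delta}{8(\Delta+1)},\qquad B(\Delta;\Delta,2)=\frac{3\Delta\,\kappa_\Delta}{16(\Delta+1)},\\
&B(2\Delta;\Delta,\Delta)=4\kappa_\Delta^2,\qquad B(\Delta;\Delta,2\Delta)=\tfrac12\kappa_{2\Delta}.
\end{aligned} \tag{2.18}
$$
The first line gives the $\mathcal{XXX}$ term of [6]. The second gives its $T\mathcal{XX}$ term, on using $C_{T\mathcal{XX}}=h_{\mathcal X}\alpha_{\mathcal X}$. The third gives the $\mathcal{XXY}$ term of [7].

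## 3 Free massless compact boson theory

In free theories we can go beyond the expansion. We work on a circle of length $L$ and set $x=\ell/L$ and $y=\pi x/2$. The exact results of this section and the next hold for all $0<x<1$.

### 3.1 Fidelity from a charged overlap

Let $\rho_A,\sigma_A$ be fermionic Gaussian states that commute with the particle number $Q$ in $A$. They are normalized second quantizations of positive one-particle operators $K,K'$. Let $m_j$ be the eigenvalues of $KK'$, and let $\mathcal N=\det(1+K)\det(1+K')$. Standard Gaussian algebra, used for charged fidelities in [14], gives
$$
F=\mathcal N^{-1/2}\prod_j(1+\sqrt{m_j}),\qquad
\operatorname{tr}(\rho_A\sigma_Ae^{2\pi sQ})=\mathcal N^{-1}\prod_j(1+e^{2\pi s}m_j). \tag{3.1}
$$
These two products are related by the elementary integrals
$$
\int_{-\infty}^\infty\frac{\log(1+e^{2\pi s}m)}{2\cosh\pi s}\,ds=\log(1+\sqrt m),\qquad \int_{-\infty}^\infty\frac{ds}{2\cosh\pi s}=\frac12 .
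$$
We subtract the same relation for two copies of the ground state RDM $\rho_{A,G}$, whose fidelity is one. This gives
$$
\log F=\int_{-\infty}^\infty\frac{\log R(s)}{2\cosh\pi s}\,ds,\qquad
R(s)=\frac{\operatorname{tr}(\rho_A\sigma_Ae^{2\pi sQ})}{\operatorname{tr}(\rho_{A,G}^2\,e^{2\pi sQ})}. \tag{3.2}
$$
The ratio $R$ has a continuum limit, which may be taken under the integral (appendix B).

Trading replicas for a flux goes back to [15], and charged moments of low-lying excited states were computed in [16]. The advantage of (3.2) is that it needs only two sheets and no analytic continuation.

### 3.2 General eigenstates

Let $J_n$ be the current modes, with $[J_m,J_n]=m\delta_{m+n,0}$, and let $|\alpha\rangle$ be the chiral vertex operator state of charge $\alpha$. For a partition $\lambda$, let $S_\lambda(p_1,p_2,\dots)$ be the Schur polynomial written in power sums. The states
$$
|\alpha,\lambda\rangle=S_\lambda(J_{-1},J_{-2},\dots)|\alpha\rangle \tag{3.3}
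$$
form an orthonormal basis of energy eigenstates in each charge sector. By bosonization they are Slater determinants of a Dirac fermion, with a boundary condition twisted by $\alpha$ [17]. Their RDMs are therefore Gaussian.

These states are invariant under the chiral $U(1)$ symmetries. Averaging over the symmetries recovers them from their restrictions to neutral operators. By monotonicity under channels, their fidelity equals the fidelity on the current algebra. It is thus independent of the compactification radius and factorizes between the two chiralities, and we may compute it from (3.2).

Take the states $|\alpha,\lambda\rangle$ and $|\alpha',\lambda'\rangle$. The two-sheeted surface is a cylinder $t\sim t+2\pi$, with
$$
Z\equiv e^{2\pi iw/L}=\frac{\sin(t-y)}{\sin(t+y)}. \tag{3.4}
$$
The ket and bra of the first state sit at $t_1=y$ and $t_2=-y$. Those of the second sit at $t_3=\pi+y$ and $t_4=\pi-y$. The holomorphic part of the charge is $Q=\frac1{2\pi}\int J(\frac\pi2+iv)\,dv$.

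For the vertex operators alone, the four-point function is $\prod_{i<j}|2\sin\frac{t_i-t_j}2|^{q_iq_j}$ with $q=(\alpha,-\alpha,\alpha',-\alpha')$. Each insertion carries the Jacobian $(\sin2y)^{q_i^2/2}$. Including the flux, their contribution to $R$ is
$$
R_0(s)=(\cos y)^{(\alpha-\alpha')^2}e^{2y(\alpha+\alpha')s}. \tag{3.5}
$$
In this background the current is Gaussian, with mean and connected correlator
$$
\langle J(t)\rangle=s+\frac{\alpha\sin y}{\cos y-\cos t}+\frac{\alpha'\sin y}{\cos y+\cos t},\qquad
\langle J(t)J(t')\rangle_c=\frac1{4\sin^2\frac{t-t'}2}. \tag{3.6}
$$
The poles of the mean have residues $q_i$. The constant $s$ is the contraction of $J$ with $2\pi sQ$.

The modes that create the excitations are $p_n^{(i)}=\pm\operatorname{Res}_{t=t_i}Z^{\mp n}J(t)$, with upper signs for kets and lower signs for bras. Hence $R=R_0P$, where
$$
P(s)=\big\langle S_\lambda(p^{(1)})\,S_\lambda(p^{(2)})\,S_{\lambda'}(p^{(3)})\,S_{\lambda'}(p^{(4)})\big\rangle \tag{3.7}
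$$
is a finite sum of Wick contractions computed from (3.6). Contractions between modes at the same point are included.

Only the means depend on $s$, and they do so linearly, so $P$ is a polynomial. Its highest power comes from the term $p_1^{|\lambda|}/H_\lambda$ of $S_\lambda$, where $H_\lambda$ is the product of hook lengths. Each $\langle p_1^{(i)}\rangle$ has slope $\sin\pi x$ in $s$, so the degree is $2n$ with $n=|\lambda|+|\lambda'|$. By (3.1), $P$ is nonnegative for real $s$. It therefore factorizes as
$$
P(s)=\frac{(\sin\pi x)^{2n}}{(H_\lambda H_{\lambda'})^2}\prod_{j=1}^n|\nu_j+is|^2,\qquad \operatorname{Re}\nu_j\ge0. \tag{3.8}
$$

The exponential in (3.5) drops out of (3.2) because the kernel is even. Integrating each factor of (3.8) with (B.4), we obtain
$$
\boxed{F_{\rm holo}=(\cos y)^{\frac{(\alpha-\alpha')^2}2}\,\frac{(\sin\pi x)^n}{H_\lambda H_{\lambda'}}\prod_{j=1}^ng(\nu_j),\qquad
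g(\nu)=2\left|\frac{\Gamma(\frac\nu2+\frac34)}{\Gamma(\frac\nu2+\frac14)}\right|^2.} \tag{3.9}
$$
The full fidelity is this expression times its antiholomorphic counterpart.

As a check, take both states to be $|J\rangle=J_{-1}|0\rangle$. With $u=\csc\pi x$, the contractions give
$$
P(s)=u^{-4}\big[s^4+(2u^2+\tfrac12)s^2+(u^2-\tfrac14)^2\big]. \tag{3.10}
$$
Then $\nu_{1,2}=u\pm\frac12$ and $g(\nu_1)g(\nu_2)=u^2$, so $F=1$ as required.

### 3.3 Current and vertex operator states

For $|J\rangle$ and a vertex operator state of charge $\alpha$, we have $p_1^{(1,2)}=\sin(\pi x)J(\pm y)$. Therefore
$$
P(s)=\sin^2(\pi x)\,|\nu_\alpha+is|^2,\qquad \nu_\alpha=\frac12\Big(\csc\frac{\pi x}2+i\alpha\tan\frac{\pi x}2\Big). \tag{3.11}
$$
This solves the bosonic case III of [6]:
$$
\begin{aligned}
F(\rho_{A,J},\rho_{A,\alpha,\bar\alpha})=F(\rho_{A,\bar J},\rho_{A,\bar\alpha,\alpha})&=\Big(\cos\frac{\pi x}2\Big)^{\frac{\alpha^2+\bar\alpha^2}2}\sin(\pi x)\,g(\nu_\alpha),\\
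F(\rho_{A,J\bar J},\rho_{A,\alpha,\bar\alpha})&=\Big(\cos\frac{\pi x}2\Big)^{\frac{\alpha^2+\bar\alpha^2}2}\sin^2(\pi x)\,g(\nu_\alpha)\,g(\nu_{\bar\alpha}).
\end{aligned} \tag{3.12}
$$

At $\alpha=\bar\alpha=0$ these reduce to the exact results of [3]. For small $x$, (B.5) gives $\log[\sin(\pi x)g(\nu_\alpha)]=\frac12(\alpha^2-3)y^4+O(y^6)$. The first line of (3.12) then expands as
$$
1-\frac{(\alpha^2+\bar\alpha^2)\pi^2x^2}{16}+\frac{[3(\alpha^2+\bar\alpha^2)^2+44\alpha^2-4\bar\alpha^2-144]\pi^4x^4}{1536}+O(x^6).
$$
This agrees with [6], as does the expansion of the second line.

## 4 Free massless fermion theory

The primary states of the $c=\frac12$ theory are $|G\rangle$, $|\sigma\rangle$, $|\mu\rangle$, $|\psi\rangle$, $|\bar\psi\rangle$ and $|\varepsilon\rangle$. The pairs without an exact fidelity in [3,6] consist of $\sigma$ or $\mu$ together with $\psi$, $\bar\psi$ or $\varepsilon$.

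### 4.1 Spin and disorder states

Two copies of the theory form a Dirac fermion. Two identical copies of a Gaussian state are invariant under rotations of the copies, so they commute with the Dirac charge. Formula (3.2) thus applies to the doubled states and computes $\log F^2$.

Up to phases, doubling maps $|\psi\rangle,|\bar\psi\rangle,|\varepsilon\rangle$ to $|J\rangle,|\bar J\rangle,|J\bar J\rangle$. In a doubled spin or disorder state, the zero mode bilinear $i\psi_0\bar\psi_0$ has the same value in both copies. This forces the two chiral charges to be opposite. With a suitable choice of phases, the two doubled states are
$$
\tfrac1{\sqrt2}\big(|V_{\frac12,-\frac12}\rangle\pm|V_{-\frac12,\frac12}\rangle\big), \tag{4.1}
$$
where the Dirac charge of $V_{\alpha,\bar\alpha}$ is $\alpha+\bar\alpha$.

The other state of the pair has definite chiral charges. The cross terms of (4.1) therefore vanish in $R$, and the relative sign does not matter. The exponentials in (3.5) cancel between the two chiralities. Averaging the two diagonal terms with (3.11), we find
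$$
\begin{aligned}
R_{\sigma,\psi}(s)&=(\cos y)^{1/2}\sin^2(\pi x)\,\big(s^2+|\nu_{1/2}|^2\big),\\
R_{\sigma,\varepsilon}(s)&=(\cos y)^{1/2}\sin^4(\pi x)\,|\nu_{1/2}+is|^2\,|\nu_{-1/2}+is|^2,
\end{aligned} \tag{4.2}
$$
with $|\nu_{1/2}|=\frac{3+\cos\pi x}{4\sin\pi x}$. Using (B.4) and taking the square root, we obtain
$$
F(\rho_{A,\sigma},\rho_{A,\psi})=\Big(\cos\frac{\pi x}2\Big)^{\frac18}\sqrt{2\sin\pi x}\;
\frac{\Gamma\big(\frac34+\frac{3+\cos\pi x}{8\sin\pi x}\big)}{\Gamma\big(\frac14+\frac{3+\cos\pi x}{8\sin\pi x}\big)}, \tag{4.3}
$$
$$
F(\rho_{A,\sigma},\rho_{A,\varepsilon})=\Big(\cos\frac{\pi x}2\Big)^{\frac18}\,2\sin(\pi x)
\left|\frac{\Gamma\big(\frac34+\frac14\csc\frac{\pi x}2+\frac i8\tan\frac{\pi x}2\big)}{\Gamma\big(\frac14+\frac14\csc\frac{\pi x}2+\frac i8\tan\frac{\pi x}2\big)}\right|^2. \tag{4.4}
$$
The same formulas hold with $\sigma\to\mu$ or $\psi\to\bar\psi$. Their expansions are, respectively,
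$$
1-\frac{\pi^2x^2}{64}-\frac{1069\,\pi^4x^4}{24576}+O(x^6),\qquad
1-\frac{\pi^2x^2}{64}-\frac{2125\,\pi^4x^4}{24576}+O(x^6).
$$
Both agree with the twist operator results of [6].

### 4.2 Divergence of the expansion

Let $\nu=|\nu_{1/2}|$. From (4.3) and (B.5),
$$
\log F(\rho_{A,\sigma},\rho_{A,\psi})\sim\frac18\log\cos\frac{\pi x}2+\frac12\log\frac{3+\cos\pi x}4-\sum_{k\ge1}\frac{E_{2k}}{4k\,(2\nu)^{2k}}. \tag{4.5}
$$
The Euler numbers grow as $|E_{2k}|\sim2(2/\pi)^{2k+1}(2k)!$, so the series in $1/\nu$ diverges.

The first two terms of (4.5) are analytic at $x=0$. The variable $1/\nu=\pi x+O(x^3)$ is analytic and invertible there. Convergence of the series for $F$ in $x$ would thus imply convergence of the series in $1/\nu$. The short-interval series of (4.3) therefore has zero radius of convergence, and (2.14) cannot be strengthened to convergence for general states.

## 5 2D holographic CFTs

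The holographic results of [6,7] keep only the vacuum conformal family. Here we include a light single-trace scalar $\mathcal O$ of dimension $\Delta$. At leading order in large $c$, its vacuum correlators obey Wick's theorem. We keep the normalized one-point functions fixed in this limit.

The contributions at order $\ell^{4\Delta}$ involve $\mathcal O$ and the double-trace operator $\hat{\mathcal Y}=\,:\!\hat{\mathcal O}^2\!:/\sqrt2$, for which $\hat C_{\mathcal{OOY}}=\sqrt2$. By (2.15) and (2.18), their sum is
$$
F_{\mathcal{OOOO}}-\kappa_{2\Delta}\delta_{\mathcal Y}^2+\sqrt2\,\big(4\kappa_\Delta^2\Sigma_{\mathcal Y}\delta_{\mathcal O}^2+\kappa_{2\Delta}\Sigma_{\mathcal O}\delta_{\mathcal O}\delta_{\mathcal Y}\big), \tag{5.1}
$$
where $F_{\mathcal{OOOO}}$ is the term of $F_4$ with four insertions of $\mathcal O$.

We can find $F_{\mathcal{OOOO}}$ without doing the triple integral. Suppose first that $\omega$ is a thermal state of finitely many oscillators and that $\hat{\mathcal O}$ is linear in them. Choose $1+a=\,:\!e^{a_{\mathcal O}\hat{\mathcal O}}\!:$ and $1+b=\,:\!e^{b_{\mathcal O}\hat{\mathcal O}}\!:$, with Wick ordering relative to $\omega$. The states (2.4) are then displaced Gaussian states with equal covariance, so $\log F$ is exactly proportional to $\delta_{\mathcal O}^2$ [18]. By (2.11), the total quartic term of the expansion must equal half the square of the quadratic term.

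This is an identity between absolutely convergent integrals of products of two-point functions. By (B.1), the correlator (2.2) is a positive superposition of oscillator correlators. The identity therefore extends to it by dominated convergence.

For these coherent states, $\sqrt2\,\Sigma_{\mathcal Y}=\frac12(\Sigma_{\mathcal O}^2+\delta_{\mathcal O}^2)$ and $\sqrt2\,\delta_{\mathcal Y}=\Sigma_{\mathcal O}\delta_{\mathcal O}$. Equating (5.1) to $\frac12\kappa_\Delta^2\delta_{\mathcal O}^4$, we obtain
$$
F_{\mathcal{OOOO}}=-\frac32\kappa_\Delta^2\,\delta_{\mathcal O}^4-\Big(2\kappa_\Delta^2+\frac12\kappa_{2\Delta}\Big)\Sigma_{\mathcal O}^2\,\delta_{\mathcal O}^2. \tag{5.2}
$$
Since $F_{\mathcal{OOOO}}$ depends only on $a_{\mathcal O}$, $b_{\mathcal O}$ and the vacuum four-point function, (5.2) holds for all pairs of states. It also holds for bosonic operators with spin whose four-point function factorizes.

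At $\Delta=1$ it equals $-\delta_{\mathcal O}^2(3\delta_{\mathcal O}^2+16\Sigma_{\mathcal O}^2)/2^{13}$, which is the $JJJJ$ term of [6]. At $\Delta=2$ it equals $-\delta_{\mathcal O}^2(27\delta_{\mathcal O}^2+176\Sigma_{\mathcal O}^2)/2^{21}$, which is the $1/c^2$ part of the $TTTT$ term of [7].

For general states, define $u_\rho=\ell^{2\Delta}(\langle:\!\mathcal O^2\!:\rangle_\rho-\langle\mathcal O\rangle_\rho^2)/\alpha_{\mathcal O}$, so that $\sqrt2\,a_{\mathcal Y}=a_{\mathcal O}^2+u_\rho$. Combining (2.15), (5.1) and (5.2), the contribution of this sector at orders $\ell^{2\Delta}$ and $\ell^{4\Delta}$ is
$$
\log F\supset-\kappa_\Delta\delta_{\mathcal O}^2+4\kappa_\Delta^2\delta_{\mathcal O}^2(u_\rho+u_\sigma)-\frac12\kappa_{2\Delta}(u_\rho-u_\sigma)^2. \tag{5.3}
$$
The second term shows that larger fluctuations of the field make a difference in its mean harder to detect. The third distinguishes states with equal means through their fluctuations.

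## 6 Conclusion

We have expressed every term of the short-interval expansion of subsystem fidelity as a convergent integral of a vacuum correlator, and bounded the remainder by another vacuum correlator. The series is asymptotic for all states of section 2.1, and it can diverge. Its cubic term is given by one product of gamma functions for any three operators. In free theories, a charged overlap on two sheets determines the fidelity at every interval length.

Some limitations remain. Quartic and higher terms of interacting theories are given as integrals, which we have not evaluated in general. The exact formula (3.9) covers the basis (3.3), but not arbitrary superpositions of degenerate basis states. For heavy states the norms in (2.11) grow with $c$, so the bound does not control the limit $c\to\infty$ at fixed $\ell$.

Formulas (2.10) and (2.11) use neither translational invariance nor two-dimensionality. They can therefore serve as a starting point for inhomogeneous states and for balls in higher dimensions.

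## Appendix A: Remainder bound

We prove (2.11) first in finite dimensions, and write $\rho,\sigma$ for $\rho_A,\sigma_A$. We allow $\omega,\rho,\sigma$ to have trace at most one, replacing the $1$ in (2.11) by $F_0+F_1$.

**Bound on one term.** Put $z_j=1/k+is_j$ in (2.10). The factors $\omega^{is_j}$ are unitary, so Hölder's inequality bounds the trace by the product of the norms $\|v\|_{k,\omega}$, and hence by $\eta_k^k$. Also,
$$
|\sin\pi z_j|\ge\sin\frac\pi k\,\cosh\pi s_j\ge\frac2k\cosh\pi s_j .
$$
Write the cosine in terms of exponentials. The functions $e^{\pm\pi s/2}/\cosh\pi s$ are bounded by $\sqrt2$ and have integral $\sqrt2$. Using the bound for $s_k$ and the integral for the other $s_j$, we get
$$
|F_k|\le\frac{\pi^{k-1}}k\,\frac{2^k}{(2\pi)^{k-1}}\Big(\frac{k\eta_k}{\sqrt2}\Big)^k\le\frac{(k\eta_k)^k}{k}. \tag{A.1}
$$
Neither this estimate nor (2.10) requires $\omega$ to be normalized.

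**Derivatives along a path.** Let $\rho_t=(1-t)\omega+t\rho$, $\sigma_t=(1-t)\omega+t\sigma$ and $f(t)=F(\rho_t,\sigma_t)$. The function $f$ is analytic on $[0,1)$ and continuous on $[0,1]$. For $t<1$, set
$$
a_t=\rho_t^{-1/2}(\rho-\omega)\rho_t^{-1/2},\qquad b_t=\sigma_t^{-1/2}(\sigma-\omega)\sigma_t^{-1/2}.
$$
Take the polar decomposition $\sigma_t^{1/2}\rho_t^{1/2}=U\tau$, with $\tau=(\rho_t^{1/2}\sigma_t\rho_t^{1/2})^{1/2}$. Then $\rho_{t+u}\sigma_{t+u}$ has the same spectrum as
$$
(1+ua_t)\,\tau\,(1+uU^\dagger b_tU)\,\tau .
$$
Comparing with (2.7), we see that $f^{(k)}(t)/k!$ is given by (2.10) with $(\omega,a,b)$ replaced by $(\tau,a_t,U^\dagger b_tU)$.

**Comparison of norms.** The Araki–Lieb–Thirring inequality [19] states that
$$
\operatorname{tr}(Y^\theta X^{2\theta}Y^\theta)^q\le\operatorname{tr}(YX^2Y)^{\theta q}
$$
for $X,Y\ge0$, $0<\theta\le1$ and $q>0$. Taking $X=\tau$, $Y=\rho_t^{-1/2}$, $\theta=1/2k$ and $q=2k$ gives
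$$
\big\|\tau^{\frac1{2k}}\rho_t^{-\frac1{4k}}\big\|_{4k}^{4k}\le\operatorname{tr}\sigma_t\le1 .
$$
Hölder's inequality with $\frac1k=\frac1{4k}+\frac1{2k}+\frac1{4k}$ then yields
$$
\|a_t\|_{k,\tau}\le\|a_t\|_{2k,\rho_t}. \tag{A.2}
$$
Since $U\tau U^\dagger=(\sigma_t^{1/2}\rho_t\sigma_t^{1/2})^{1/2}$, exchanging the two states gives $\|U^\dagger b_tU\|_{k,\tau}\le\|b_t\|_{2k,\sigma_t}$.

Now let $r=1-\frac1{2k}$. We have $\omega\le\rho_t/(1-t)$, and the $r$th power is operator monotone. Hence $\|\rho_t^{-r/2}\omega^{r/2}\|_\infty^2\le(1-t)^{-r}$, and
$$
\|a_t\|_{2k,\rho_t}=\big\|\rho_t^{-r/2}(\rho-\omega)\rho_t^{-r/2}\big\|_{2k}\le(1-t)^{-r}\|a\|_{2k,\omega}. \tag{A.3}
$$
The same holds for $b_t$. Combining (A.1)–(A.3),
$$
\frac{|f^{(k)}(t)|}{(k-1)!}\le(k\eta_{2k})^k\,(1-t)^{\frac12-k}.
$$

**The remainder.** Taylor's formula on $[0,T]$, followed by $T\to1$, gives
$$
\Big|f(1)-\sum_{j=0}^{k-1}F_j\Big|\le\int_0^1(1-t)^{k-1}\frac{|f^{(k)}(t)|}{(k-1)!}\,dt
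\le(k\eta_{2k})^k\int_0^1\frac{dt}{\sqrt{1-t}}=2(k\eta_{2k})^k .
$$

**Infinite dimensions.** Here $\|a\|_{2k,\omega}<\infty$ means that $\rho-\omega=\omega^{r/2}X\omega^{r/2}$, with $X$ in the Schatten class of index $2k$. Compress all operators by finite-rank spectral projections of $\omega$ that increase to the identity. This increases neither the traces nor $\eta_{2k}$.

The compressed states converge in trace norm, so their fidelities converge. The compressed $a,b$ converge in $\|\cdot\|_{2k,\omega}$, and by Hölder's inequality in all lower weighted norms. The estimate leading to (A.1) is multilinear, so each $F_j$ converges as well. This proves (2.11).

## Appendix B: Integrals and limits

**The cubic integral.** With $z_1+z_2+z_3=1$ and $\operatorname{Re}z_j=\frac13$, define
$$
M(m_1,m_2,m_3)=\int\frac{dz_1dz_2}{(2\pi i)^2}\prod_{j=1}^3(2\sin\pi z_j)^{-m_j}.
$$
The integral converges and is analytic in the convex domain where $\operatorname{Re}(m_i+m_j)>0$ for all $i\ne j$. This domain contains the values needed in section 2.5. It is therefore enough to evaluate $M$ for $m_j>0$.

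Fourier inversion of Euler's beta integral gives
$$
(2\sin\pi z)^{-m}=\frac1{2\pi\Gamma(m)}\int_{-\infty}^\infty dE\,\big|\Gamma(\tfrac m2+iE)\big|^2e^{\pi(1-2z)E}. \tag{B.1}
$$
The $z$ integrals set the three frequencies equal, leaving
$$
M=\frac1{(2\pi)^5\prod_j\Gamma(m_j)}\int_{-\infty}^\infty dE\,\cosh(\pi E)\prod_{j=1}^3\big|\Gamma(\tfrac{m_j}2+iE)\big|^2. \tag{B.2}
$$
The de Branges–Wilson integral [20] states that, for $c_j>0$,
$$
\frac1{2\pi}\int_0^\infty dE\,\left|\frac{\prod_{j=1}^4\Gamma(c_j+iE)}{\Gamma(2iE)}\right|^2=\frac{\prod_{i<j}\Gamma(c_i+c_j)}{\Gamma(c_1+c_2+c_3+c_4)}.
$$
We set $c_j=m_j/2$ for $j\le3$, let $c_4\to0$, and use $|\Gamma(iE)/\Gamma(2iE)|^2=4\cosh\pi E$. The duplication formula then gives
$$
M=\frac{\prod_{i<j}\Gamma\big(\frac{m_i+m_j}2\big)}{2^{m_1+m_2+m_3+2}\,\pi^{5/2}\,\Gamma\big(\frac{m_1+m_2+m_3}2\big)\prod_j\Gamma\big(\frac{m_j+1}2\big)}. \tag{B.3}
$$

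**The logarithmic integral.** For $\operatorname{Re}\nu>0$,
$$
\int_{-\infty}^\infty\frac{ds}{(\nu+is)\cosh\pi s}=\int_0^\infty\frac{e^{-\nu u}\,du}{\cosh(u/2)}=2\,\partial_\nu\log\frac{\Gamma(\frac\nu2+\frac34)}{\Gamma(\frac\nu2+\frac14)}.
$$
We integrate in $\nu$, fix the constant at $\nu\to\infty$ and take the real part:
$$
\int_{-\infty}^\infty\frac{\log|\nu+is|^2}{2\cosh\pi s}\,ds=\log g(\nu). \tag{B.4}
$$
This extends to $\operatorname{Re}\nu=0$ by continuity. The even moments of $1/\cosh\pi s$ are $|E_{2k}|/4^k$, with Euler numbers $E_2=-1$, $E_4=5$, and so on. Hence, at large $\nu$,
$$
\log g(\nu)\sim\log|\nu|-\operatorname{Re}\sum_{k\ge1}\frac{E_{2k}}{2k\,(2\nu)^{2k}}. \tag{B.5}
$$

**Removal of the cutoff in (3.2).** Choose charge-conserving boundary conditions on the cutoff circles. By dominated convergence, it suffices to bound $|\partial_s\log R|$ uniformly in $s$ and in the cutoff.

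For vertex operator states, only the zero mode of the current couples to $s$. The charged overlap is proportional to $\sum_{Q\in\mathbb Z}e^{-\epsilon(Q-Q_0)^2+2\pi sQ}$. Here $\epsilon>0$ depends on the cutoff, while $Q_0$ stays bounded and vanishes for the ground state. The mean of $Q$ increases with $Q_0$ and shifts by one when $Q_0$ does. Thus $|\partial_s\log R|\le2\pi(|Q_0|+1)$.

The other states we use differ from vertex operator states in finitely many fermion modes. By Wick's theorem, this changes the correlation matrices, and hence $K$ and $K'$, by operators of bounded rank. By interlacing, the number of $m_j$ above any threshold changes by a bounded amount. So does the logarithmic derivative $2\pi\sum_j(1+e^{-2\pi s}/m_j)^{-1}$ of the overlap (3.1), which gives the required bound.
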